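# Hardness of Cuts and Bisections on Circulant Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the maximum cut, the bisection width, the isoperimetric number and the sparsest cut are NP-hard to compute on simple circulant graphs, even when the order is a prime. The reduction uses triangle inequalities to force a binary signal to be piecewise constant, and a difference filter to reduce it to a marker whose position encodes a vertex of an arbitrary graph. A multi-dimensional version shows that the sparsest cut is NP-hard on Cayley graphs of $\mathbb Z_m^r$ for every fixed $m\ge5$. This is sharp, since the problem is known to be polynomial for $m\le4$. Finally, we show that maximum cut is NEXP-complete on circulant graphs of one fixed degree when the order and the generators are written in binary.

## 1. Introduction

Symmetry often makes an optimisation problem easier, and few graphs are as symmetric as the circulants. A circulant graph is described by one row of its adjacency matrix and is diagonalised by the discrete Fourier transform. It is therefore natural to hope that its optimal cuts can be read off from its characters.

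There is evidence in favour of this hope. Maximum cut, minimum bisection and sparsest cut are NP-hard on general graphs [1, 2, 3]. Yet the maximum cut of a cycle with all chords of one length has an explicit regular form [4], and the sparsest cut of an Abelian Cayley graph of exponent at most four is given by an eigenvalue [5].

We show that the hope fails in general. The obstacle to a reduction is that all vertices play the same role, so that no gadget can be attached to a chosen place. We let the cut break the symmetry instead. On each coset of a subgroup it is forced to be constant outside one small interface, and the relative positions of these interfaces carry the instance.

**Contributions.** The main results are the following.

1. Maximum cut, bisection width, isoperimetric number and sparsest cut are NP-hard on simple *circulant graphs*, including those of prime order (Thm. 4.1).
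2. Sparsest cut is NP-hard on Cayley graphs of $\mathbb Z_m^r$ for every fixed $m\ge5$, which together with [5] gives a *dichotomy by exponent* (Thm. 4.2).
3. Maximum cut is NEXP-complete on succinctly given circulant graphs of a *fixed degree* (Thm. 4.3).

**Related Work.** Poljak and Turzík [4] solve maximum cut for the generating sets $\{\pm1,\pm r\}$. Mans and Shparlinski [6] construct small bisections of circulants of fixed degree. D'Orsi, Jones, Ruotolo, Vadhan and Zhang [7] give an approximation scheme for sparsest cut on Abelian Cayley graphs of low degree, and Stamoulis [5] solves it exactly for exponent at most four. We know of no earlier hardness result for any of these problems on Abelian Cayley graphs.

The closest hardness result is due to Codenotti, Gerace and Vigna [8], who treat clique and chromatic number on circulants. We use their idea of encoding a graph by the differences of a set with distinct sums. Their problems select small sets or allow many colours, whereas a cut has just two parts, which must both be large. Wan [9] recently proved the hardness of the shortest vector problem on cyclic lattices. The first step of our third result is a tiling argument in the manner of Gottesman and Irani [10].

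Section 2 fixes the notation. Section 3 constructs the markers and a hard quadratic form, and Section 4 passes to simple graphs. Section 5 gives examples and Section 6 concludes. The longer proofs are in the appendix.

## 2. Preliminaries

### 2.1. Notation

Let $G$ be a finite Abelian group. A *signal* is a vector $\mathbf f\in\mathbb R^G$, and it is *binary* if its entries are $\pm1$. We use the unnormalised inner product $\langle\mathbf f,\mathbf g\rangle=\sum_xf(x)g(x)$ and its norm. The Fourier coefficients are $\hat f(\chi)=|G|^{-1}\sum_xf(x)\overline{\chi(x)}$, the mean is $\bar f$, and $\operatorname{Var}\mathbf f=\sum_{\chi\ne1}|\hat f(\chi)|^2$.

The shift and difference operators are $(\mathbf P_s\mathbf f)(x)=f(x+s)$ and $\boldsymbol\Delta_s=\mathbf P_s-\mathbf I$. An *invariant form* is a quadratic form $\langle\mathbf f,\mathbf W\mathbf f\rangle$, where $\mathbf W=\sum_sW(s)\mathbf P_s$ and $W(s)=W(-s)$. Its *size* is $\sum_s|W(s)|$, which bounds the eigenvalues of $\mathbf W$ in absolute value.

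### 2.2. Cuts in Cayley Graphs

For $S=-S\subseteq G\setminus\{0\}$, the simple graph $\operatorname{Cay}(G,S)$ joins $x$ to $x+s$ for all $s\in S$. It is *circulant* if $G$ is cyclic. Put $n=|G|$. Except in Sect. 4.3, polynomial time means polynomial in $n$.

For $\emptyset\ne A\subsetneq G$, let $e(A)$ be the number of edges leaving $A$, and put
$$\eta(A)=\frac{n\,e(A)}{|A|(n-|A|)}.$$
A *bisection* is a set with $|A|\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$. We study four quantities:

- the *maximum cut* $\max_A e(A)$;
- the *bisection width*, the minimum of $e(A)$ over bisections;
- the *isoperimetric number* $\min_{|A|\le n/2}e(A)/|A|$;
- the *sparsest cut* $\min_A\eta(A)$.

Let $\mathbf f$ equal $1$ on $A$ and $-1$ elsewhere, and write $\chi(S)=\sum_{s\in S}\chi(s)$. Then $\operatorname{Var}\mathbf f=1-\bar f^2=4|A|(n-|A|)/n^2$, and Parseval's identity gives
$$\eta(A)=|S|-\frac{1}{\operatorname{Var}\mathbf f}\sum_{\chi\ne1}\chi(S)\,|\hat f(\chi)|^2.\tag{1}$$

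**Theorem** ([5]). *If $G$ has exponent at most four, then $\min_A\eta(A)=|S|-\max_{\chi\ne1}\chi(S)$.*

Our NP-hardness reductions start from the problem of deciding whether a graph $X$ on $\{1,\dots,v\}$ has a clique of size $k\le v$ [1]. By adding universal vertices, we may assume that $k\ge4$ and that $k$ is odd, or alternatively that $k$ is a power of a fixed $m\geq 5$.

## 3. Families of Markers on Abelian Groups

### 3.1. Marker Systems

**Definition 3.1.** A *marker system* on a finite Abelian group $K$ consists of a subgroup $K_0$, a difference operator $\mathbf D=\boldsymbol\Delta_e$, an invariant form $R$ and a binary signal $\boldsymbol\varphi$ such that:

1. $R$ is unchanged by adding constants, and takes nonnegative integer values on binary signals;
2. if $\mathbf f$ is binary and $R(\mathbf f)=0$, then $\mathbf D\mathbf f$ is supported in one coset of $K_0$;
3. $R(\boldsymbol\varphi)=0$ and $\mathbf D\boldsymbol\varphi\ne\mathbf 0$.

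**Lemma 3.1.** *Let $K=\mathbb Z_{2N}$, $K_0=\{0,N\}$, $\mathbf D=\boldsymbol\Delta_1$ and*
$$R(\mathbf f)=N\|\boldsymbol\Delta_1\mathbf f\|^2-\|\boldsymbol\Delta_N\mathbf f\|^2 .$$
*Let $\boldsymbol\varphi$ equal $1$ on $\{0,\dots,N-1\}$ and $-1$ elsewhere. This is a marker system, and the binary zeros of $R$ are the constants and the translates of $\boldsymbol\varphi$.*

*Proof.* For each path $z,z+1,\dots,z+N$, count the sign changes of $\mathbf f$ along it, and subtract one if its ends have different signs. The sum of these nonnegative numbers is $R(\mathbf f)/4$. It vanishes exactly when no such path contains two sign changes. This means that $\mathbf f$ has either no sign changes or two antipodal ones. ∎

A group of bounded exponent has no long cycles, but the same argument can be applied in one coordinate after another.

**Lemma 3.2.** *Let $m\ge5$ and $j\ge1$. Put $m'=m$ if $m$ is odd and $m'=m/2$ if $m$ is even. Then $K=\mathbb Z_m^{j+1}$ has an explicit marker system with $K/K_0\cong\mathbb Z_{m'}^j$, in which $R$ has size polynomial in $|K|$.*

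*Proof.* See Appendix A.1.

### 3.2. Encoding a Graph by Differences

**Definition 3.2.** Elements $g_1,\dots,g_v$ of an Abelian group are *generic* if every relation $g_a+g_b+g_c=g_{a'}+g_{b'}+g_{c'}$ has either $\{a,b,c\}=\{a',b',c'\}$ as multisets, or $a=b=c$ and $a'=b'=c'$.

The second alternative accommodates groups of exponent three. For generic elements, the differences $g_a-g_b$ with $a\ne b$ are nonzero and distinct. To see this, pad a shorter relation with a common term, which excludes the second alternative unless the multisets agree.

**Lemma 3.3.** *Generic elements $g_1,\dots,g_v$ can be found in time polynomial in $v$:*

1. *in $\mathbb Z_N$, for $N>(3v^3+1)^3$;*
2. *in $\mathbb Z_{m'}^j$ with $j=O(\log v)$, for each fixed $m'\ge3$.*

*Proof.* In the first case take $g_a=a+a^2L+a^3L^2$ with $L=3v^3+1$. A sum of three such elements determines the first three power sums of their indices, and hence the multiset of indices.

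In the second case let $p$ be a prime divisor of $m'$, chosen odd if possible, and take the least $j$ with $p^j>(pv)^5$. Choose the $g_a$ greedily so that any six or fewer are linearly independent modulo $p$. After cancellation, all coefficients of a relation between two triples are divisible by $p$. A nontrivial relation is therefore $p(g_a-g_b)=0$ with $a\neq b$ and $p\in\{2,3\}$. The case $p=3$ is permitted. If $p=2$, then $4\mid m'$, and the relation gives $g_a\equiv g_b\pmod2$, which is impossible. ∎

**Lemma 3.4.** *Let $g_1,\dots,g_v$ be generic, let $T=\{g_a-g_b:ab\text{ is an edge of }X\}$, and let $k\ge4$. If some $k$ elements have all their pairwise differences in $T$, then $X$ has a $k$-clique.*

*Proof.* Translate one of the elements to $0$. The others correspond to $k-1\ge3$ distinct ordered edges $(a,b)$. For two of them, $(a,b)$ and $(c,d)$, there is a relation
$$g_a+g_d+g_{b'}=g_b+g_c+g_{a'}.$$
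By genericity, either $a=c$, or $b=d$, or $(c,d)=(b,a)$.

If both $(a,b)$ and $(b,a)$ occurred, a third pair would have to be $(a,a)$ or $(b,b)$. Hence any two pairs agree in one position, and it follows that all of them agree in the same position. Say that they are $(a_i,b)$. Then $g_{a_i}-g_{a_l}\in T$ for $i\neq l$, so $b,a_1,\dots,a_{k-1}$ form a clique. ∎

### 3.3. A Hard Invariant Form

**Theorem 3.1.** *Let $K$ carry a marker system, let $g_1,\dots,g_v\in K$ be generic in $K/K_0$, and let $H$ be an Abelian group of order $k\ge4$. Put $G=K\times H$. From $X$ one can compute a rational invariant form*
$$Q(\mathbf x)=\sum_{\chi}\mu(\chi)|\hat x(\chi)|^2,\qquad \mu(1)=0,\quad 0\le\mu\le2,$$
*on $G$ and a rational $\gamma\in(0,1]$ with the following properties.*

*(i) If $X$ has a $k$-clique, then $Q(\boldsymbol\sigma)\ge\operatorname{Var}\boldsymbol\sigma+\gamma$ for some binary $\boldsymbol\sigma$ whose restrictions to the cosets of $K$ are translates of $\boldsymbol\varphi$.*

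*(ii) Otherwise $Q(\mathbf x)\le1-\bar x^2$ for all $\mathbf x\in[-1,1]^G$.*

*The running time and $1/\gamma$ are polynomial in $|K|$, $k$ and the size of $R$.*

*Proof.* Define $T\subseteq K$ as in Lemma 3.4. Its elements are distinct modulo $K_0$. Write $\mathbf f_h=f(\cdot,h)$, let $M=4k^3|K|^2$, and put
$$E(\mathbf f)=M\sum_hR(\mathbf f_h)+(k^2-k-1)\sum_h\|\mathbf D\mathbf f_h\|^2-k\sum_{h\ne h'}\sum_{t\in T}\langle\mathbf D\mathbf f_h,\mathbf P_t\mathbf D\mathbf f_{h'}\rangle .\tag{2}$$
This is an invariant form on $G$, and it is unchanged by adding constants.

Suppose that $\{a_h:h\in H\}$ is a $k$-clique, and set $\boldsymbol\sigma_h=\varphi(\cdot-g_{a_h})$. In the last sum of (2), the term $t=g_{a_{h'}}-g_{a_h}$ equals $\|\mathbf D\boldsymbol\varphi\|^2$. The other terms vanish, because the supports lie in different cosets of $K_0$. Hence $E(\boldsymbol\sigma)=-k\|\mathbf D\boldsymbol\varphi\|^2\le-1$.

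Suppose now that there is no $k$-clique. We claim that $E(\mathbf f)\ge0$ for every binary $\mathbf f$. The last term of (2) is at most $M$ in absolute value, so we may assume that $R(\mathbf f_h)=0$ for all $h$. Then $\mathbf D\mathbf f_h$ is supported in a coset $c_h\in K/K_0$. Write $\rho_h=\|\mathbf D\mathbf f_h\|$, and join $h$ to $h'$ if $c_{h'}-c_h$ lies in the image of $T$. The sum over $t$ is at most $\rho_h\rho_{h'}$ if $h$ and $h'$ are joined, and is zero otherwise.

By Lemma 3.4 this graph on $H$ is not complete. Its eigenvalues sum to zero, and their squares sum to at most $k(k-1)-2$. By Cauchy–Schwarz, the largest eigenvalue $\theta$ satisfies
$$\theta^2\le\frac{k-1}{k}\bigl(k(k-1)-2\bigr)\le\Bigl(k-1-\frac1k\Bigr)^2 .$$
The subtracted term in (2) is therefore at most $(k^2-k-1)\sum_h\rho_h^2$, which proves the claim.

Finally, let $\Lambda$ be the least positive integer that is at least the size of $E$. Put $\gamma=1/(\Lambda|G|)$ and $Q=\operatorname{Var}-\gamma E$. The conditions on $\mu$ and statement (i) follow. In case (ii), the convex function $Q(\mathbf x)+\bar x^2$ equals $1-\gamma E(\mathbf x)\le1$ at the vertices of the cube, and so it is at most $1$ on the whole cube. ∎

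## 4. From Invariant Forms to Simple Graphs

The form $Q$ has couplings of both signs. We turn it into a graph by using it as a small perturbation of the edge density $1/2$.

**Lemma 4.1.** *Let $\Gamma$ be an Abelian group of order $n$. Let $\lambda$ be a function from its characters to $[0,2]$, computable to inverse polynomial precision, with $\lambda(\bar\chi)=\lambda(\chi)$, $\lambda(1)=0$ and at most $J$ nonzero values. Put*
$$\beta=\frac n{4J},\qquad \mathcal R(\mathbf f)=\frac1{\operatorname{Var}\mathbf f}\sum_\chi\lambda(\chi)|\hat f(\chi)|^2 .$$
*In deterministic polynomial time one can find $S=-S\subseteq\Gamma\setminus\{0\}$ such that every cut $A$, with binary signal $\mathbf f$, satisfies*
$$\bigl|\eta(A)-|S|+\beta\mathcal R(\mathbf f)\bigr|\le C\sqrt{n\log n},\tag{3}$$
*where $C$ is an absolute constant.*

*Proof.* The function $\rho(s)=\frac12+\frac1{4J}\sum_\chi\lambda(\chi)\chi(s)$ is even and takes values in $[0,1]$. It satisfies $\sum_s\rho(s)\chi(s)=\beta\lambda(\chi)$ for $\chi\ne1$.

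We use Raghavan's rounding theorem [11]. Given $O(n)$ linear forms with coefficients in $[0,1]$ in at most $n$ variables, it rounds any point of the unit cube to a vertex in deterministic polynomial time, changing each form by $O(\sqrt{n\log n})$.

Take one variable for each pair $\{s,-s\}$ with $s\ne0$, and start from the point $\rho$. The coefficients of the character sums lie in $[-2,2]$, so we apply the theorem to their rescaled positive and negative parts, with all data computed to precision $n^{-2}$. We obtain $\chi(S)=\beta\lambda(\chi)+O(\sqrt{n\log n})$ for all $\chi\ne1$, and (3) follows from (1). ∎

### 4.1. Circulant Graphs of Arbitrary Order

The group in Thm. 3.1 is a product, but the final graph need not have any subgroups.

**Theorem 4.1.** *There is a polynomial $n_0$ with the following property. Given $X$, $k$ and any $n\ge n_0(v)$, one can compute in time polynomial in $n$ a simple circulant graph of order $n$ and a rational $\tau<n$ such that:*

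*(i) if $X$ has a $k$-clique, then some bisection has $\eta(A)<\tau$;*

*(ii) otherwise every cut has $\eta(A)>\tau$.*

*Consequently, maximum cut, bisection width, isoperimetric number and sparsest cut are NP-hard on simple circulant graphs. This remains true if the order is required to be a prime, or a power of two.*

*Proof.* See Appendix A.2.

### 4.2. Products of Short Cycles

**Theorem 4.2.** *Fix $m\ge2$. The sparsest cut of a simple Cayley graph of $\mathbb Z_m^r$ can be computed in time polynomial in $m^r$ if $m\le4$, and is NP-hard to compute if $m\ge5$.*

*Proof.* The first statement follows from the theorem of [5] quoted in Sect. 2.2.

Let $m\ge5$ and let $k$ be a power of $m$. Lemmas 3.2 and 3.3 allow us to apply Thm. 3.1 with $G=K\times H$ a power of $\mathbb Z_m$ of polynomial order. Put $\Gamma=G\times\mathbb Z_m^b$. Let $\lambda=\mu$ on the characters that factor through $G$, and let $\lambda=0$ on the others. Apply Lemma 4.1 with $J=|G|$, choosing the least $b$ for which the error in (3) is below $\beta\gamma/4$. Then $|\Gamma|$ is polynomial in $v$.

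If $X$ has a $k$-clique, the lift of $\boldsymbol\sigma$ has $\mathcal R\ge1+\gamma$. If it has none, let $\mathbf f$ be any nonconstant binary signal, and let $\mathbf x\in[-1,1]^G$ consist of its averages over $\mathbb Z_m^b$. Then $\mathcal R(\mathbf f)=Q(\mathbf x)/(1-\bar x^2)\le1$. Comparing the sparsest cut with $|S|-\beta(1+\gamma/2)$ therefore decides the clique problem. ∎

### 4.3. Circulant Graphs of Fixed Degree

There are only polynomially many circulants of order $n$ and fixed degree. For this class the natural input is the binary expansion of $n$ and of the generators.

**Theorem 4.3.** *There is a constant $d_0$ for which the following problem is NEXP-complete. Given $n$, a set $S=-S\subseteq\mathbb Z_n\setminus\{0\}$ with $|S|=d_0$, and a threshold, all in binary, decide whether the maximum cut of $\operatorname{Cay}(\mathbb Z_n,S)$ reaches the threshold.*

*Proof.* See Appendix A.3.

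**Corollary 4.1.** *Maximum cut on circulant graphs of degree $d_0$ cannot be computed in time $(\log n)^{O(1)}$. It cannot be computed in time $n^{O(1)}$ unless $\mathrm{EXP}=\mathrm{NEXP}$.*

*Proof.* The input has length $\Theta(\log n)$. The two running times would give $\mathrm P=\mathrm{NEXP}$ and $\mathrm{EXP}=\mathrm{NEXP}$ respectively, and the first contradicts the time hierarchy theorem. ∎

### 4.4. Approximation

The relative gap in Thm. 4.1 is inverse polynomial. For maximum cut, a constant gap is unlikely to be attainable.

**Lemma 4.2.** *For fixed $\varepsilon>0$, the maximum cut of a circulant graph can be approximated within a factor $1+\varepsilon$ by circuits of size $n^{O(\log n)}$. Hence this approximation is not NP-hard unless NP has circuits of quasi-polynomial size.*

*Proof.* Assume that $\varepsilon<1$ and $S\ne\emptyset$. The fraction of edges cut by $\mathbf f$ is
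$$\frac12-\frac12\sum_\chi\frac{\chi(S)}{|S|}|\hat f(\chi)|^2,$$
and its maximum is at least $1/2$. By Hoeffding's inequality, some symmetric multiset of $O(\varepsilon^{-2}\log n)$ elements reproduces every ratio $\chi(S)/|S|$ to within $\varepsilon/8$. The circuit searches the $n^{O(\log n)}$ such multisets for one that is accurate to within $\varepsilon/4$, and reads its maximum cut fraction from a table. ∎

## 5. Illustrative Examples

**Example 1.** Take $N=4$ in Lemma 3.1. Then
$$\boldsymbol\varphi=(1,1,1,1,-1,-1,-1,-1),\qquad \mathbf D\boldsymbol\varphi=(0,0,0,-2,0,0,0,2).$$
The correlation $\langle\mathbf D\boldsymbol\varphi,\mathbf P_t\mathbf D\boldsymbol\varphi\rangle$ equals $8$ for $t=0$, equals $-8$ for $t=4$, and vanishes otherwise. After filtering, a quadratic form can thus test whether the shift between two square waves lies in a prescribed set without antipodal pairs.

**Example 2.** For $m=5$ and $j=1$, the nonconstant binary zeros of the form in Lemma 3.2 are the $5\times5$ arrays with rows
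$$\mathbf u,\ \ \mathbf 1,\ \ \mathbf 1,\ -\mathbf 1,\ -\mathbf 1,$$
up to a cyclic shift of the rows and a global sign. Here $\mathbf u$ is arbitrary. Taking differences along the rows removes everything except the row $\mathbf u$. The free row needs two constant rows on each side, and $m=4$ leaves no room for them. This is where the threshold in Thm. 4.2 enters the construction.

## 6. Conclusion

The four basic cut problems remain NP-hard under cyclic symmetry. For sparsest cut on the groups $\mathbb Z_m^r$, hardness begins exactly at $m=5$, and for maximum cut it persists at a fixed degree in the sense of Thm. 4.3.

Our constant $d_0$ is large, and we have not tried to minimise it. We leave open the complexity of bisection at fixed degree. Our results also do not decide the conjecture of [7] that sparsest cut has a polynomial-time constant-factor approximation on all Abelian Cayley graphs.

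## Appendix A

### A.1. Proof of Lemma 3.2

Let $e_0,\dots,e_j$ be the standard generators of $K$, and put $F_i=\langle e_{i+1},\dots,e_j\rangle$, so that $F_{-1}=K$. Let $\ell=\lfloor(m-1)/2\rfloor$. Since $m\ge5$, we have $\ell\ge2$ and $4\ell>m$. Put $\mathbf D=\boldsymbol\Delta_{e_j}$ and
$$R_i(\mathbf f)=\sum_{y\in F_i}\Bigl(\ell\,\|\boldsymbol\Delta_{e_i+y}\mathbf f\|^2-\|\boldsymbol\Delta_{\ell e_i+y}\mathbf f\|^2\Bigr),\qquad 0\le i<j .$$
For odd $m$, let $R=\sum_iR_i$ and $K_0=\langle e_j\rangle$. For even $m$, let
$$R(\mathbf f)=\sum_{i<j}\Bigl(R_i(\mathbf f)+\|\mathbf D\mathbf f+\mathbf P_{(m/2)e_i}\mathbf D\mathbf f\|^2\Bigr),\qquad K_0=\bigl\langle e_j,\tfrac m2e_0,\dots,\tfrac m2e_{j-1}\bigr\rangle .$$

*Property 1.* Consider a path with a uniformly random starting point and $\ell$ independent uniform steps from $e_i+F_i$. For binary $\mathbf f$, the quantity $R_i(\mathbf f)/(4|K||F_i|)$ is the expected number of sign changes on the path, minus the probability that its ends differ. Thus $R_i(\mathbf f)\ge0$, with equality exactly when no such path has two sign changes. Integrality and invariance under adding constants are clear.

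*Property 2.* Suppose that $R(\mathbf f)=0$. A coset of $F_{i-1}$ splits into $m$ cyclically ordered cosets of $F_i$, which we call layers. Choose one point in each layer, and read off a cyclic word of $m$ signs. Its sign changes are at distance at least $\ell$ from one another. Their number is even and $4\ell>m$, so there are zero or two of them. The number of plus signs therefore lies in
$$\{0\}\cup[\ell,m-\ell]\cup\{m\}.$$

If $\mathbf f$ is nonconstant on $t$ of the layers, this number takes $t+1$ consecutive values as the points vary. Since $\ell\ge2$, we get $t\le m-2\ell$, which is $1$ for odd $m$ and $2$ for even $m$. By induction on $i$, the signal is nonconstant on at most $(m-2\ell)^j$ cosets of $\langle e_j\rangle$.

This proves Property 2 for odd $m$. For even $m$, the additional terms of $R$ make this family of at most $2^j$ cosets invariant under $K_0/\langle e_j\rangle$, a group of order $2^j$. The family is therefore empty or a single orbit.

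*Property 3.* Let $\varphi_j$ be any nonconstant binary signal on $\mathbb Z_m$. For $i=j-1,\dots,0$, define
$$\varphi_i(x_i,\dots,x_j)=\begin{cases}\varphi_{i+1}(x_{i+1},\dots,x_j),&x_i=0,\\ 1,&0<x_i<m/2,\\ -\varphi_{i+1}(x_{i+1},\dots,x_j),&x_i=m/2,\\ -1,&m/2<x_i<m,\end{cases}$$
and take $\boldsymbol\varphi=\varphi_0$. On each coset of $F_{i-1}$, this signal is constant or equals $\pm\varphi_i$. Every word read from $\pm\varphi_i$ has two runs, each of length at least $\ell$, so $R_i(\boldsymbol\varphi)=0$.

The signal $\mathbf D\boldsymbol\varphi$ is nonzero, and it vanishes unless $x_i\in\{0,m/2\}$ for all $i<j$. For even $m$, it changes sign under each shift by $(m/2)e_i$. Hence $R(\boldsymbol\varphi)=0$. ∎

### A.2. Proof of Theorem 4.1

Take $k$ odd, and let $N$ be the least power of two allowed by Lemma 3.3. Apply Thm. 3.1 to the marker system of Lemma 3.1, with $H=\mathbb Z_k$. Then $G\cong\mathbb Z_c$ with $c=2Nk$, and we regard $\mu$ as a $c$-periodic function on $\mathbb Z$.

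For a bounded function $F$ on $\mathbb R/\mathbb Z$, define $\mathbf x_\theta\in\mathbb R^{\mathbb Z_c}$ by $x_\theta(a)=F(\theta+a/c)$. Parseval's identity gives
$$\int_0^1Q(\mathbf x_\theta)\,d\theta=\sum_{l\in\mathbb Z}\mu(l)|\hat F(l)|^2.\tag{4}$$

Let $B=\lceil(48c^2/\gamma)^2\rceil$ and $n>2B$. Index the characters of $\mathbb Z_n$ by $l\in(-n/2,n/2]$, and put
$$\lambda(l)=\mu(l)\max(0,1-|l|/B)^2 .$$
Apply Lemma 4.1 with $J=2B$.

*Suppose that $X$ has no $k$-clique.* For a binary signal $\mathbf f$ on $\mathbb Z_n$, form the Fejér mean
$$F(\theta)=\sum_{|l|<B}(1-|l|/B)\,\hat f(l)\,e^{2\pi il\theta}.$$
The Fejér kernel is nonnegative, and its average over any $n$ equally spaced points is $1$. Hence $|F|\le1$. By (4), Thm. 3.1(ii) and Jensen's inequality,
$$\sum_l\lambda(l)|\hat f(l)|^2\le1-\int_0^1\bar x_\theta^{\,2}\,d\theta\le1-\bar f^2 .$$
Thus $\mathcal R(\mathbf f)\le1$ for every cut.

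*Suppose that $X$ has a $k$-clique.* The signal $\boldsymbol\sigma$ of Thm. 3.1(i) has mean zero, because $\boldsymbol\varphi$ does. Hence $Q(\boldsymbol\sigma)\ge1+\gamma$. Take $F(\theta)=\sigma(\lfloor c\theta\rfloor)$. Every $\mathbf x_\theta$ is a translate of $\boldsymbol\sigma$, so the sum in (4) is at least $1+\gamma$.

The total variation of $F$ is at most $2c$, so $|\hat F(l)|\le c/|l|$ for $l\ne0$. The frequencies $|l|>\sqrt B$ therefore contribute at most $8c^2/\sqrt B$ to (4). On the other frequencies, replacing $\mu$ by $\lambda$ loses at most $4/\sqrt B$ in total. Hence
$$\sum_{|l|<B}\lambda(l)|\hat F(l)|^2\ge1+\gamma-\frac{12c^2}{\sqrt B}\ge1+\frac{3\gamma}4 .$$

Now sample $F$ at the points $x/n$. The error of a Riemann sum is at most the total variation of the integrand divided by $n$. In particular, the samples have sum at most $2c$ in absolute value, and changing at most $c$ of them gives the signal $\mathbf f$ of a bisection. For $|l|<B$, the same bound gives
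$$|\hat f(l)-\hat F(l)|\le\frac{4c+2\pi B}n .$$
Since $\operatorname{Var}\mathbf f\le1$, we obtain $\mathcal R(\mathbf f)\ge1+3\gamma/4-O(B^2/n)$.

Choose the polynomial $n_0$ so that, for $n\ge n_0(v)$, this last bound is at least $1+\gamma/2$ and the error in (3) is at most $\beta\gamma/8$. Then (i) and (ii) hold with $\tau=|S|-\beta(1+\gamma/4)$.

It remains to deduce hardness. Put $a=\lfloor n/2\rfloor\lceil n/2\rceil/n$. Each of the following statements is equivalent to the existence of a $k$-clique.

- The sparsest cut is less than $\tau$.
- The bisection width is less than $\tau a$.
- The isoperimetric number is less than $\tau\lceil n/2\rceil/n$. Indeed, $e(A)/|A|\ge\eta(A)\lceil n/2\rceil/n$ for $|A|\le n/2$, with equality for a bisection.
- The maximum cut of the complement, which is again a simple circulant, exceeds $(n-\tau)a$. Indeed, $A$ cuts $(n-\eta(A))|A|(n-|A|)/n$ edges of the complement, and $|A|(n-|A|)/n\le a$, with equality for a bisection.

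Finally, the interval $[n_0(v),2n_0(v)]$ contains both a prime and a power of two, and either can be found in polynomial time. ∎

### A.3. Proof of Theorem 4.3

Membership in NEXP follows by guessing the cut. We prove hardness in four steps.

**Step 1: a labelling problem.** Fix an alphabet $\Sigma=\{0,\dots,w-1\}$ with $w\ge 2$, and relations $C_1,\dots,C_r\subseteq\Sigma^2$. An instance consists of an integer $P$ and offsets $u_1,\dots,u_r$ generating $\mathbb Z_P$, all in binary. It asks for a labelling $a:\mathbb Z_P\to\Sigma$ with $(a(x),a(x+u_i))\in C_i$ for all $x$ and $i$.

We claim that $\Sigma$ and the $C_i$ can be chosen so that, for every fixed prime $p>5$, this problem is NEXP-hard on instances with $\gcd(P,6p)=1$.

By padding, some NEXP-complete language lies in $\mathrm{NTIME}(2^{O(|\xi|)})$, where $\xi$ is the input. Let $t$ be the integer with binary expansion $1\xi$. Then a fixed nondeterministic one-tape machine accepts $1^t$, within $t^{O(1)}$ steps, exactly when $\xi$ is in the language.

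Let $P_1=5^e$, where $e$ is the least positive multiple of $p-1$ for which $P_1-2$ exceeds both $t$ and this time bound. Put $P_2=P_1+4$ and $P=P_1P_2$. Since $P_1\equiv1$ modulo $3$ and modulo $p$, we have $\gcd(P,6p)=1$. Moreover $\mathbb Z_P\cong\mathbb Z_{P_1}\times\mathbb Z_{P_2}$ and $\log P=O(|\xi|)$.

On this torus, one bit of the label is required to be constant along columns, and so marks a set $I\subseteq\mathbb Z_{P_1}$ of columns. Another bit marks a set $I'\subseteq\mathbb Z_{P_2}$ of rows. We impose the following rules.

- An auxiliary bit flips at every horizontal step, except at steps leaving a marked column. As $P_1$ is odd, this forces $I\ne\emptyset$. In the same way, $I'\ne\emptyset$.
- If $i\in I$ and $j\in I'$, then $j+1,\dots,j+4\notin I'$, and the cell $(i+1,j+5)$ carries a token.
- If $(i,j)$ carries a token, then $i\in I$ if and only if $j\in I'$. If moreover $i\notin I$, then $(i+1,j+1)$ carries a token.
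- If $i\in I$, then $i+P_1/5\notin I$.

Following a token along its diagonal shows that every gap of $I'$ exceeds every gap of $I$ by exactly $4$. So all gaps of $I$ are equal, and $I$ is a coset of a subgroup of $\mathbb Z_{5^e}$. The last rule makes this subgroup trivial. Then $I'$ has gap $P_2$ and is also a single point. Conversely, the rules can be met with $I=I'=\{0\}$, by placing tokens at $(i,i+4)$ for $1\le i\le P_1$.

The torus now has a unique origin. A further bit is required to equal $1$ exactly in the columns $i$ with $i-t\in I$, and so marks the end of the input. The usual local tableau rules then express that the marked row holds the initial configuration on $1^t$, that successive rows follow the machine without crossing the marked column, and that the last row is accepting.

All rules have bounded range, except for those with offsets $(P_1/5,0)$ and $(t,0)$. Taking bounded blocks of cells as letters turns them into four fixed binary relations, with offsets $(1,0)$, $(0,1)$, $(P_1/5,0)$ and $(t,0)$. This proves the claim.

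**Step 2: difference constraints.** Let $L=100w^2$, let $N>10L$ be a fixed power of two, and put $Y=\mathbb Z_3\times\mathbb Z_P$. A *constraint* $(s,T)$ on a map $c:Y\to\mathbb Z_{2N}$ requires that $c(y+s)-c(y)\in T$ for all $y$. For $C\subseteq\Sigma^2$ let
$$T(C)=\{2L+wa'-a:(a,a')\in C\}\ \cup\ \{-3L-wa:a\in\Sigma\}\ \cup\ \{L+a:a\in\Sigma\}.$$
With $C_0$ the equality relation, impose the $\kappa=2r+1$ constraints
$$\bigl((1,0),T(C_0)\bigr),\qquad\bigl((1,u_i),T(C_i)\bigr),\qquad\bigl((0,u_i),[-w^2,w^2]\bigr),\qquad 1\le i\le r.$$
In each of these sets the elements are distinct modulo $N$. A valid labelling gives the solution
$$\bigl(c(0,x),c(1,x),c(2,x)\bigr)=\bigl(L+a(x),\ 3L+wa(x),\ 0\bigr).\tag{5}$$

Conversely, let $c$ be a solution. Each difference $d_b(x)=c(b+1,x)-c(b,x)$ is within $w^2$ of $2L$, $-3L$ or $L$, which we call its type. The three differences at $x$ sum to zero modulo $2N$, hence in $\mathbb Z$, and so all three types occur. By the last family of constraints, and because the $u_i$ generate $\mathbb Z_P$, the type of $d_b(x)$ does not depend on $x$.

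Translates of $c$ are solutions, and so is $y\mapsto-c(-y)$, which reverses the cyclic order of the types. We may therefore assume that, at each $x$,
$$d_0=2L+(w-1)a,\qquad d_1=-3L-wa_1,\qquad d_2=L+a_2$$
for some $a,a_1,a_2\in\Sigma$. As the sum is zero, reduction modulo $w$ gives $a_2=a$, and then $a_1=a$. Thus (5) holds up to an additive constant depending on $x$.

Fix $x$ and $i$. Write $a=a(x)$, $a'=a(x+u_i)$ and $\delta=c(2,x+u_i)-c(2,x)$, so that $|\delta|\le w^2$. The constraint with offset $(1,u_i)$ puts the three numbers
$$\delta-3L-wa,\qquad \delta+L+a',\qquad \delta+2L+wa'-a$$
in $T(C_i)$. The first gives $w\mid\delta$ and the second gives $|\delta|<w$, so $\delta=0$. The third then gives $(a,a')\in C_i$. Hence the constraints are solvable exactly when a valid labelling exists.

**Step 3: an invariant form.** Put $G=\mathbb Z_{2N}\times Y$ and $\mathbf f_y=f(\cdot,y)$. With $R$, $\mathbf D$ and $\boldsymbol\varphi$ from Lemma 3.1, and $M=16\kappa N^2+1$, define
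$$E(\mathbf f)=M\sum_y\Bigl(R(\mathbf f_y)+\|\mathbf f_y+\mathbf P_N\mathbf f_y\|^2\Bigr)-\sum_{(s,T)}\sum_y\sum_{t\in T}\langle\mathbf D\mathbf f_y,\mathbf P_t\mathbf D\mathbf f_{y+s}\rangle .$$

For binary $\mathbf f$, the bracket is a nonnegative integer. It vanishes exactly when $\mathbf f_y=\varphi(\cdot-c(y))$ for some $c(y)$, in which case we call $y$ good. If $y$ and $y+s$ are good, the sum over $t$ equals $8$ when $c(y+s)-c(y)\in T$, and equals $0$ or $-8$ otherwise. In all cases this sum is at most $8N^2$, and each $y$ occurs in at most $2\kappa$ such sums.

It follows that $E(\mathbf f)\ge E_0:=-8\kappa|Y|$ for all binary $\mathbf f$. Equality holds exactly when every $y$ is good and $c$ solves the constraints.

Write $2E(\mathbf f)=\langle\mathbf f,\mathbf W\mathbf f\rangle$. The kernel $W$ is even and integer-valued. It is supported on pairs $(z,y)$ in which $y$ is $0$ or one of the offsets $\pm s$. Its size is at most an integer $\omega$ that does not depend on the instance. The sum $\sum_gW(g)=2E(\mathbf 1)/|G|$ does not depend on the instance either.

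**Step 4: a simple graph.** Define
$$V(z,y)=(2\omega+1)\Bigl(2\kappa\,[y=0]+\sum_{(s,T)}\bigl([y=s]+[y=-s]\bigr)\Bigr),$$
where $[\cdot]$ is the indicator of a statement. The operator $\mathbf V$ is positive semidefinite, and it annihilates every signal whose restrictions $\mathbf f_y$ all have mean zero. Put
$$\mathbf U=\mathbf V+\mathbf W-(\omega+1)\mathbf I .$$
Its kernel $U$ takes nonnegative integer values, and their sum $u$ is a constant.

Fix a large prime $p>5$, and put $h=\lfloor(p-1)/(2u)\rfloor$. For $0\le i\le u$, choose a symmetric set $B_i\subseteq\mathbb Z_p\setminus\{0\}$ of size $2hi$ whose nontrivial character sums are at most $2h/u$ in absolute value. Such sets exist for large $p$. Indeed, by Hoeffding's inequality for sampling without replacement, a random symmetric set of the given size has all these sums $O(\sqrt{p\log p})$. These choices are made once, independently of the instance, and we use this $p$ in Step 1.

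The group $G\times\mathbb Z_p$ is cyclic of order $n=6NPp$. Let
$$S=\{(g,b):g\in G,\ b\in B_{U(g)}\}.$$
This set is symmetric and avoids zero. It has the fixed size $2hu$, which we take as the degree in the theorem. By the Chinese remainder theorem, it can be listed in time polynomial in $\log P$.

Let $\mathbf A$ be the adjacency matrix of this circulant. Let $\mathbf f$ be a binary signal, and let $\mathbf x\in[-1,1]^G$ consist of its averages over $\mathbb Z_p$. The characters that are trivial on $\mathbb Z_p$ contribute $2hp\langle\mathbf x,\mathbf U\mathbf x\rangle$ to $\langle\mathbf f,\mathbf A\mathbf f\rangle$. The other characters have eigenvalues at least $-2h$, because $U$ has at most $u$ nonzero values, and the corresponding component of $\mathbf f$ has squared norm $p(|G|-\|\mathbf x\|^2)$. Therefore
$$\langle\mathbf f,\mathbf A\mathbf f\rangle\ \ge\ 2hp\bigl(\langle\mathbf x,\mathbf U\mathbf x\rangle+\|\mathbf x\|^2-|G|\bigr)\ \ge\ 2hp\bigl(\langle\mathbf x,(\mathbf W-\omega\mathbf I)\mathbf x\rangle-|G|\bigr).$$
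The last expression is concave in $\mathbf x$, so its minimum over the cube is attained at a binary signal. Hence
$$\langle\mathbf f,\mathbf A\mathbf f\rangle\ \ge\ 2hp\Bigl(2\min_{\boldsymbol\sigma\text{ binary}}E(\boldsymbol\sigma)-(\omega+1)|G|\Bigr)\ \ge\ \Theta:=2hp\bigl(2E_0-(\omega+1)|G|\bigr).$$

If no valid labelling exists, the second inequality is strict. If one exists, take a binary $\boldsymbol\sigma$ with $E(\boldsymbol\sigma)=E_0$. Then $\mathbf V\boldsymbol\sigma=\mathbf 0$, and the lift of $\boldsymbol\sigma$ to $G\times\mathbb Z_p$ attains $\Theta$.

A binary signal cuts $(n|S|-\langle\mathbf f,\mathbf A\mathbf f\rangle)/4$ edges. The maximum cut therefore reaches $(n|S|-\Theta)/4$ exactly when the labelling problem is solvable. ∎
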